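# A commutator proof of the Cho–Kim hard Lefschetz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Kim proved that a closed Hamiltonian circle manifold with isolated fixed points has the hard Lefschetz property if the moment map takes a single value $c_k$ on the fixed points of index $2k$. We give a short proof that uses only de Rham cohomology and ordinary Morse theory. We construct an operator $\Lambda$ of degree $-2$ whose commutator with the Lefschetz operator is the scalar $c_{n-k}-c_k$ on $H^{2k}$. The theorem then follows as it does in Kähler geometry.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ with a Hamiltonian circle action whose fixed points are isolated. A moment map $\mu$ is a Morse function, its critical points are the fixed points, and all its indices are even ([Fr]; see [Au, Theorem IV.2.3]). Cohomology has real coefficients, and $L$ denotes multiplication by $[\omega]$. Since $[\omega]^k\neq0$, there is a fixed point of index $2k$ for each $0\le k\le n$.

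**Theorem A** (Cho–Kim [CK]). *Suppose that, for each $k=0,\dots,n$, the function $\mu$ takes a single value $c_k$ on the fixed points of index $2k$. Then*
$$L^{n-j}\colon H^j(M)\longrightarrow H^{2n-j}(M)$$
*is an isomorphism for every $0\le j\le n$.*

**Previous work.** Karshon asked whether the conclusion holds with no assumption on $\mu$ [JHKLM, Problem 4.2]. See [C] for a recent account of that question and of progress on the weaker question of unimodality of the Betti numbers.

The only earlier proof of Theorem A that I know is the original one. It rests on Kirwan's formality and injectivity theorems for equivariant cohomology [Ki], and on the McDuff–Tolman basis of canonical classes [MT]. From these, Cho and Kim deduce two criteria for an equivariant class to vanish, in terms of its values at fixed points. They apply the criteria to an equivariant extension of a class in the kernel of the Lefschetz map.

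**What is new.** The proof below needs none of those theorems or criteria. It derives Theorem A from the following identity, which to my knowledge is new.

**Theorem B.** *Under the same hypotheses, $c_0<c_1<\dots<c_n$, and there is a linear operator $\Lambda$ of degree $-2$ on $H^*(M)$ such that*
$$\Lambda L-L\Lambda=(c_{n-k}-c_k)\,\mathrm{id}\qquad\text{on }H^{2k}(M),\quad 0\le k\le n.$$

In particular, if $\mu$ is self-indexing, that is, $c_k=2k$, then $(L,\ \deg-n,\ \tfrac12\Lambda)$ is an $\mathfrak{sl}_2$-triple.

The idea is that $\mu$ and $-\mu$ give two splittings of one short exact sequence, and $\Lambda$ is their difference. Sections 2 and 3 contain the whole proof.

## 2. Setup

**Sublevel sets.** Put $M_t=\{\mu<t\}$, so that $M_t=M$ for large $t$. Passing a critical point of index $j$ attaches a $j$-cell [Mi, §3]. So $H^j(M_t)=0$ unless $M_t$ contains a critical point of index $j$, and $H^j(M,M_t)=0$ unless $M\setminus M_t$ contains one. Hence $M_t$ has no odd cohomology, and

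$$
\begin{aligned}
&H^{2k}(M_t)=0 &&\text{if } t\le c_k,\\
&H^{2k}(M)\to H^{2k}(M_t)\ \text{ is bijective} &&\text{if } t>c_k .
\end{aligned}
\tag{1}
$$

In either case, every class on $M_t$ extends to $M$.

**Pairs of forms.** Let $\iota$ be contraction with the vector field $X$ that generates the action. Choose the sign of $X$ so that $\iota\omega=d\mu$. On an invariant open set $U$, consider expressions $\alpha+u\beta$, where $\alpha,\beta$ are invariant forms and $u$ is a central symbol of degree $2$ with $u^2=0$. The operator
$$D=d-u\iota$$
is a graded derivation, and $D^2=-u\mathcal L_X=0$. Let $E^*(U)$ be its cohomology algebra.

By averaging, invariant forms compute $H^*(U)$. So we have maps $b=[\beta]\mapsto ub=[u\beta]$ and $\pi[\alpha+u\beta]=[\alpha]$, which come from a short exact sequence of complexes. Since $M_t$ has no odd cohomology, the long exact sequence gives exact sequences

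$$
0\longrightarrow H^{2k-2}(M_t)\xrightarrow{\ u\ }E^{2k}(M_t)\xrightarrow{\ \pi\ }H^{2k}(M_t)\longrightarrow0,
\tag{2}
$$

compatible with restriction.

Call $x$ a *lift* of $a$ if $\pi x=a$. In that case $x\cdot ub=u(ab)$, because $u^2=0$. The equation $\iota\omega=d\mu$ says that $D(\omega+u\mu)=0$, so
$$w=[\omega+u\mu]\in E^2(M)$$
is a lift of $[\omega]$. We say that a class *vanishes on* $U$ if its restriction to $U$ is the zero class.

## 3. The proof

**Lemma 1.** *If $x\in E^*(M)$ vanishes on $M_c$, then $(w-cu)x$ vanishes on $M_t$ for some $t>c$.*

*Proof.* Let $K$ be the finite set of fixed points at level $c$. Choose an invariant $1$-form $\lambda$ on $M$ with $d\lambda=\omega$ near $K$, by using the Poincaré lemma, cutting off, and averaging. Then
$$\sigma=\omega+u(\mu-c)-D\lambda$$
represents $w-cu$. Near $K$ we have $\sigma=uf$, where $f=\mu-c+\iota\lambda$. There $df=0$ because $D\sigma=0$, and $f|_K=0$ because $X|_K=0$. So $\sigma$ is identically zero on an invariant open set $B\supset K$.

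Let $Y=-\nabla\mu$ for an invariant metric, and let $\phi$ be the time-one map of $Y$. Cartan's formula reads $\mathcal L_Y=D\iota_Y+\iota_YD$, so $\phi^*x=x$. Hence $x$ vanishes on $V=\phi^{-1}(M_c)$. Write $x=[\xi]$, with $\xi=D\eta$ on $V$. Then $\sigma\eta$, extended by zero over $B$, is a $D$-primitive of $\sigma\xi$ on $V\cup B$.

The map $\phi$ strictly lowers $\mu$ at every noncritical point, so the open set $V\cup B$ contains $\{\mu\le c\}$. By compactness it contains $M_t$ for some $t>c$. ∎

**Lemma 2.** *We have $c_0<\dots<c_n$. Moreover, there are lifts $s(a)$, depending linearly on $a\in H^*(M)$, such that*

$$
s(La)=(w-c_ku)\,s(a)\qquad\text{for }a\in H^{2k}(M).
\tag{3}
$$

*Proof.* Every $a\in H^{2k}(M)$ has a lift that vanishes on $M_{c_k}$. Indeed, take any lift $x\in E^{2k}(M)$. By (1) and (2), its restriction to $M_{c_k}$ has the form $ub$. Extend $b$ to $M$ and take $x-ub$. Choose such lifts on a basis of each $H^{2k}(M)$, and extend linearly to define $s$.

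By Lemma 1, $y=(w-c_ku)s(a)$ is a lift of $La$ that vanishes on $M_t$ for some $t>c_k$.

First take $a=[\omega]^k$ with $k<n$. Then the nonzero class $[\omega]^{k+1}$ vanishes on $M_t$, so (1) gives $c_{k+1}\ge t>c_k$.

Now let $a$ be arbitrary. We may decrease $t$ so that $c_k<t\le c_{k+1}$, where $c_{n+1}=\infty$. Then $y$ and $s(La)$ are two lifts of $La$ that vanish on $M_t$. By (2), they differ by $ub$, where $b\in H^{2k}(M)$ vanishes on $M_t$. Since $t>c_k$, (1) gives $b=0$. ∎

**Proof of Theorem B.** Apply Lemma 2 also to $(-\omega,-\mu)$, with the same action. This leaves $E^*(M)$ unchanged and replaces $L,\ w,\ c_k$ by $-L,\ -w,\ -c_{n-k}$. We obtain a second linear choice of lifts $s'$, with
$$s'(La)=(w-c_{n-k}u)\,s'(a)\qquad\text{for }a\in H^{2k}(M).$$
By (2), the equation
$$u\,\Lambda a=s(a)-s'(a)$$
defines a linear operator $\Lambda$ of degree $-2$. Subtracting the formula for $s'(La)$ from (3) gives
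$$
u\,\Lambda La=w\cdot u\Lambda a+(c_{n-k}-c_k)\,ua
=u\bigl(L\Lambda a+(c_{n-k}-c_k)a\bigr).
$$
The map $u$ in (2) is injective, so the identity follows. ∎

**Proof of Theorem A.** The odd cohomology is zero, and the case $j=n$ is trivial. By Poincaré duality, it suffices to show that $L^{n-2k}$ is injective on $H^{2k}(M)$ when $2k<n$.

For $a\in H^{2k}(M)$ and $1\le m\le n-2k$, applying Theorem B $m$ times gives

$$
\Lambda L^ma=L^m\Lambda a+\kappa_mL^{m-1}a,
\tag{4}
$$

where
$$\kappa_m=(c_{n-k-m+1}+\dots+c_{n-k})-(c_k+\dots+c_{k+m-1}).$$
Both sums consist of $m$ consecutive terms of a strictly increasing sequence, and $n-k-m+1>k$. So $\kappa_m>0$.

We use induction on $k$. Suppose that $L^{n-2k}a=0$. Take $m=n-2k$ in (4) and apply $L^2$, to get $L^{n-2(k-1)}\Lambda a=0$. Thus $\Lambda a=0$, by the induction hypothesis if $k>0$ and for degree reasons if $k=0$. Now (4) shows that $L^ma=0$ implies $L^{m-1}a=0$, for $m=n-2k,\dots,1$. Hence $a=0$. ∎

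## 4. Remarks

**The operator is canonical.** Since $c_{k-1}<c_k$, (1) and (2) show that $s(a)$ is the only lift of $a\in H^{2k}(M)$ in $E^{2k}(M)$ that vanishes on $\{\mu<c_k\}$. Likewise, $s'(a)$ is the only one that vanishes on $\{\mu>c_{n-k}\}$. So $\Lambda$ depends on no choices.

For example, on $S^2$ we have $s([\omega])=w-c_0u$ and $s'([\omega])=w-c_1u$. Thus $\Lambda[\omega]=c_1-c_0$ is the length of the moment interval.

**What has been removed.** The closing argument of [CK] is short once the results of Kirwan and McDuff–Tolman are granted. Those results are proved by equivariant Morse theory: one uses the equivariant Thom isomorphism, the fact that the Euler classes of the negative normal bundles are not zero divisors, and an induction over the critical levels.

The proof above neither cites nor reproves that material. It uses no Borel construction, Thom or Euler classes, isotropy weights, or localization. In particular, it never needs to know that a class is determined by its values at the fixed points, which is the central mechanism of [CK]. The sequence (2) takes the place of formality, and it follows directly from the absence of odd cells.

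**Sources of the ideas.** The complex in Section 2 is the Cartan complex modulo $u^2$, and $\omega+u\mu$ is the usual equivariant symplectic form [AB]. Multiplying by the shifted classes $w-c_ku$, and working from both ends of the moment map, are ideas from [CK].

The lifts $s(a)$ are first-order analogues of canonical classes, and (3) is an analogue of the rule for multiplying those classes by the symplectic class [GT]. Cho and Kim show that the $c_k$ are distinct. For their ordering when $M$ has the Betti numbers of $\mathbb{CP}^n$, see [T, §3].

Lemma 1 adapts the classical cup-product argument of Lusternik–Schnirelmann theory. The deduction of Theorem A from (4) is the standard computation with $\mathfrak{sl}_2$-modules. The new step is to subtract the two splittings and recognize the difference as a dual Lefschetz operator.
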